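\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Db}{\mathcal{D}b}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
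\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Lee bounded $b$-functions on a smooth variety by shifts of the $b$-functions on the charts of a projective birational orbifold model. We prove this estimate, with an explicit number of shifts, for every tower of proper and quasi-finite surjections. For arbitrary h-covers it is false. However, a generically finite morphism of degree $d$ is an h-cover if and only if the estimate holds on a resolution of its $d$-th fiber power, and the exponent $d$ is optimal.
\end{abstract}

\title[Roots of Bernstein-Sato polynomials via h-covers]{Estimates for roots of Bernstein-Sato polynomials via arbitrary h-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex variety of dimension $n\geq 1$, and let $f$ be a regular function on $X$ that is neither zero nor invertible. The polynomials $b(s)$ with
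$$
b(s)f^s\in \cD_X[s]\cdot f^{s+1}
$$
form an ideal, whose monic generator $b_f(s)$ is the Bernstein-Sato polynomial of $f$. It is divisible by $s+1$, and the largest root of the quotient is the negative of the minimal exponent $\widetilde\alpha(f)$.

Kashiwara \cite{Kas76} showed that the roots of $b_f(s)$ are rational by comparing $f$ with its pullback to a log resolution. Lichtin \cite{Lic89} sharpened the comparison by taking the Jacobian into account, and the corresponding bound for $\widetilde\alpha(f)$ was obtained in \cite{MP20} and \cite{DM22}. Recently, Lee \cite{Lee26} extended the method to tuples of functions and to resolutions by orbifolds. In all these results the charts come from a single birational model of $X$ with at worst quotient singularities.

In this paper we allow any finite family of charts that covers $X$ in the h-topology. The charts need not come from one model, and we show that the covering condition is necessary.

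From now on $X$ is affine, with global coordinates $x_1,\dots,x_n$. We call a morphism $\pi\colon U\to X$ \emph{generically finite} if every irreducible component of $U$ has dimension $n$ and dominates $X$. Its \emph{degree} is the number of points in a general fiber. We call such a morphism \emph{admissible} if it is a composition of surjective morphisms between normal varieties, each of which is proper or quasi-finite. When $U$ is smooth, we choose a finite cover $U=\bigcup_i U_i$ by irreducible affine open subsets with global coordinates $y_1,\dots,y_n$. We write $\pi_i=\pi|_{U_i}$ and let $J_i$ be the Jacobian of $\pi_i$. For hypersurfaces, our results give the following.

\begin{theorem}\label{thm:hyp}
Let $\pi\colon U\to X$ be admissible, with $U$ smooth. Suppose that each $\pi_i^*f$ is a unit times $\prod_j y_j^{a_{ij}}$, and that $J_i$ is divisible by $\prod_j y_j^{k_{ij}}$. Then $b_f(s)$ divides
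$$
\lcm_i\ \prod_{j=1}^n\ \prod_{\ell=1}^{na_{ij}}(a_{ij}s+k_{ij}+\ell).
$$
If $a_{i1}\leq 1$ for all $i$, then $\widetilde\alpha(f)\geq\min\{(k_{ij}+1)/a_{ij}\mid j\geq2,\ a_{ij}\neq0\}$.
\end{theorem}

To state the main results, let $\bff=(f_1,\dots,f_r)$ be a tuple of nonzero regular functions that generate a proper ideal $\fa$. Let
$$
u=\sum_\beta u_\beta\partial_t^\beta\delta_\bff\ \in\ B_\bff=\bigoplus_{\beta\in\Z_{\geq0}^r}\cO(X)\,\partial_t^\beta\delta_\bff
$$
be nonzero, with $b$-function $b_u(s)$ (see Section \ref{sec:V}). For a generically finite $\pi\colon U\to X$ with $U$ smooth, put
$$
\pi_i^*u=\sum_\beta J_i\,\pi_i^*(u_\beta)\,\partial_t^\beta\delta_{\pi_i^*\bff}
\qquad\text{and}\qquad b(s)=\lcm_i b_{\pi_i^*u}(s).
$$
The polynomial $b(s)$ does not depend on the choice of charts. We are interested in the relation
\begin{equation}\label{eq:est}
b_u(s)\ \big|\ b(s)\,b(s+1)\cdots b(s+N).
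\end{equation}
We say that $\pi$ \emph{satisfies the estimate} if for all $r$, $\bff$ and $u$ there is an $N$ for which \eqref{eq:est} holds.

Lee's main theorem \cite[Theorem 1.2]{Lee26} gives \eqref{eq:est}, for an unspecified $N$, when $\pi$ factors as $U\to U/G\to Y\to X$. There $G$ is a finite group, $U/G\to Y$ is an \'etale cover, and $Y\to X$ is projective, birational, and an isomorphism away from the zeros of $\fa$. Such a morphism is admissible.

Our value of $N$ depends on three numbers:
\begin{itemize}
\item $\rho$, the negative of the smallest root of the Bernstein-Sato polynomial $b_{\delta_\bff}(s)$ of $\fa$;
\item $q$, the largest $|\beta|$ with $u_\beta\neq0$;
\item $m$, the largest order of vanishing of the ideal $(u_\beta)_{|\beta|=q}$ at a point of $X$.
\end{itemize}
If $r=1$, then $\rho\leq n$ by \cite[Theorem 0.4]{Sai94}. Together with \cite[Theorem 1.1]{Mus22}, that result gives $\rho<n+r$ in general.

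\begin{theorem}\label{thm:main}
If $\pi\colon U\to X$ is admissible and $U$ is smooth, then \eqref{eq:est} holds with
$$
N=\lceil\rho\rceil+q+m-1.
$$
\end{theorem}

Thus no condition is needed on projectivity, on the degree, on the exceptional locus, or on the singularities of the intermediate normal varieties. Moreover, $N$ is independent of $\pi$. For $b_f(s)$ we get $N\leq n-1$, which is sharp. For general $u$ there is no bound in terms of $\pi$ and $\bff$ alone, and for every $m$ there is an example in which our $N$ exceeds the best value by at most one (Examples \ref{ex:fermat} and \ref{ex:m}).

It is natural to hope that the estimate holds for every \emph{h-cover}, that is, for every universally submersive morphism \cite{Voe96}. A generically finite $\pi$ is an h-cover exactly when every compact subset of $X$ lies in the image of a compact subset of $U$ (Lemma \ref{lem:h}). This hope fails already for the Bernstein-Sato polynomial of a quadric in $\A^3$ (Example \ref{ex:quadric}). To repair it, one has to include the overlaps of the charts. Let $U^{[k]}$ be the normalization of the union of the components of $U\times_X\cdots\times_XU$ ($k$ factors) that dominate $X$.

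\begin{theorem}\label{thm:h}
Let $\pi\colon U\to X$ be generically finite of degree $d$. The following are equivalent.
\begin{enumerate}
\item[i)] The morphism $\pi$ is an h-cover.
\item[ii)] For every resolution $\widetilde U$ of $U^{[d]}$, the morphism $\widetilde U\to X$ satisfies the estimate, with $N=\lceil\rho\rceil+q+m-1$.
\item[iii)] For some $k\geq1$ and some resolution $\widetilde U$ of $U^{[k]}$, the morphism $\widetilde U\to X$ satisfies the estimate.
\end{enumerate}
\end{theorem}

The exponent in ii) is optimal in every degree.

\begin{theorem}\label{thm:sharp}
For every $d\geq2$ there is an h-cover $U\to\A^{4(d-1)}$ of degree $d$ such that all $U^{[k]}$ are smooth, and $U^{[k]}\to\A^{4(d-1)}$ does not satisfy the estimate for any $k<d$.
\end{theorem}

The method also applies to Bernstein-Sato ideals. Write $\bfs=(s_1,\dots,s_r)$, $\bff^\bfs=\prod_jf_j^{s_j}$ and $\one=(1,\dots,1)$. For a nonzero $g\in\cO(X)$, let $\BS_{\bff,g}$ be the ideal of all $c\in\C[\bfs]$ with $c\,g\bff^\bfs\in\cD_X[\bfs]\cdot g\bff^{\bfs+\one}$.

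\begin{theorem}\label{thm:BS}
Let $\pi\colon U\to X$ be generically finite, with $U$ smooth. Suppose that $\pi$ is admissible, or that $U$ is a resolution of $Y^{[d]}$ for an h-cover $Y\to X$ of degree $d$. If $I=\bigcap_i\BS_{\pi_i^*\bff,\,J_i\pi_i^*g}$, then for some $N\geq0$ we have
$$
I(\bfs)\,I(\bfs+\one)\cdots I(\bfs+N\one)\subset\BS_{\bff,g}.
$$
\end{theorem}

This extends \cite[Theorem 1.3]{Lee26}, which treats normal crossing charts of an orbifold; see also \cite{BVV24} and \cite{GX26}.

We leave three things open. We do not characterize the morphisms that satisfy the estimate without passing to a fiber power. We do not claim that the dependence of $N$ on $q$ is optimal. Finally, $N$ is not made effective in Theorem \ref{thm:BS}.

Lee's proof uses direct images and the finite generation of the ring of differential operators on an orbifold. We use neither. We detect the $V$-filtration by the poles of the distributions $h\bar f^{-j}|f|^{2s}$. Such distributions can be transported along any morphism that carries smooth partitions of unity, and on $U^{[d]}$ a partition of unity is provided by inclusion-exclusion.

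The link between these poles and monodromy goes back to Barlet \cite{Bar84}, and our criterion is deduced from Kashiwara's theorem on distribution solutions \cite{Kas87}. Recent results relating poles, $V$-filtrations and multiplicities of roots can be found in \cite{DLY24} and \cite{LY26}. The idea of proving Lichtin's estimate by descending membership in a minimal extension is used for log resolutions by Guo and Xiang \cite{GX26}, following Wu. For finite morphisms, comparisons of Bernstein-Sato polynomials follow from the theory of direct summands \cite{AHN17}; see \cite[Section 4]{BH26}.

\subsection{Outline of the paper}
Section \ref{sec:background} collects the results that we quote, and two lemmas on $b$-functions. Section \ref{sec:poles} proves the criterion in terms of poles, and Section \ref{sec:pu} constructs partitions of unity. These are combined in Section \ref{sec:proof} to prove Theorems \ref{thm:hyp}, \ref{thm:main} and \ref{thm:h}. Section \ref{sec:sharp} contains the examples and the proof of Theorem \ref{thm:sharp}. Theorem \ref{thm:BS} is proved in Section \ref{sec:BS}.

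\subsection{Conventions}
Varieties are reduced, separated and of finite type over $\C$, and may be reducible. A resolution is a proper birational morphism from a smooth variety. Compactness refers to the Euclidean topology. A function on a variety is $C^\infty$ if it is locally the restriction of a $C^\infty$ function on an ambient manifold. On affine varieties we identify quasicoherent modules with their global sections, and we write $D=\Gamma(X,\cD_X)$.

\section{Background}\label{sec:background}

\subsection{$B$-functions and the $V$-filtration}\label{sec:V}

We refer to \cite{BMS06} and \cite[Section 2]{CDMO24} for this material. The ring $\cR=D\langle t_1,\dots,t_r,\partial_{t_1},\dots,\partial_{t_r}\rangle$ acts on $B_\bff$. Writing $\delta=\delta_\bff$, we have
\begin{equation}\label{eq:action}
\begin{aligned}
\partial_{x_k}\cdot h\partial_t^\beta\delta&=\partial_{x_k}(h)\partial_t^\beta\delta-\sum_j h\,\partial_{x_k}(f_j)\partial_t^{\beta+e_j}\delta,\\
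(t_j-f_j)\cdot h\partial_t^\beta\delta&=-\beta_jh\partial_t^{\beta-e_j}\delta.
\end{aligned}
\end{equation}
In particular, the maps $\pi_i^*$ commute with $t_j$ and $\partial_{t_j}$.

Put $s_j=-\partial_{t_j}t_j$, $s=\sum_js_j$, and $V^k\cR=\bigoplus_{|\alpha|-|\beta|\geq k}Dt^\alpha\partial_t^\beta$. The $b$-function $b_u(s)$ is the monic generator of the ideal $\{c\in\C[s]\mid c(s)u\in V^1\cR\cdot u\}$. Its roots are rational. Since $t^\alpha\partial_t^\beta s=(s+|\alpha|-|\beta|)t^\alpha\partial_t^\beta$, we have
\begin{equation}\label{eq:shift}
b_u(s+k)\,V^k\cR\cdot u\subset V^{k+1}\cR\cdot u\qquad\text{for all }k\in\Z.
\end{equation}

Let $\ord(u)$ be the negative of the largest root of $b_u(s)$, or $\infty$ if $b_u=1$. By a result of Sabbah, the Kashiwara-Malgrange filtration is given by $V^\gamma B_\bff=\{u\mid\ord(u)\geq\gamma\}$. It satisfies $V^k\cR\cdot V^\gamma B_\bff\subset V^{\gamma+k}B_\bff$. We need three more facts about it.

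First, by \cite[Theorem 1]{BMS06}, for a nonzero $g\in\cO(X)$ we have
\begin{equation}\label{eq:val}
\ord(g\delta)=\min_\nu\frac{A(\nu)+\nu(g)}{\nu(\fa)}.
\end{equation}
Here $\nu$ runs over the divisorial valuations with a center on $X$ and with $\nu(\fa)>0$, and $A(\nu)>0$ is the log discrepancy. In particular, $\ord(\delta)>0$.

Second, let $F=\sum_j z_jf_j$ on $X\times\A^r$, and denote the extra variable acting on $B_F$ by $\tau$. If $l\geq0$ is an integer and $\gamma-l\leq1$, then
\begin{equation}\label{eq:cdmo}
u\in V^\gamma B_\bff\iff\Theta_l(u):=\sum_\beta u_\beta z^\beta\partial_\tau^{|\beta|+l}\delta_F\in V^{\gamma-l}B_F.
\end{equation}
Indeed, by \cite[Theorem 3.3]{CDMO24}, the left side holds if and only if $\Theta_0(u)$ lies in the step $\gamma$ of the microlocal $V$-filtration. The operator $\partial_\tau^l$ maps that step bijectively onto the step $\gamma-l$. In degrees at most $1$, the microlocal filtration induces the usual one on $B_F$.

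Third, for tuples $\bff$ on $X$ and $\bff'$ on $X'$ we have $B_{(\bff,\bff')}=B_\bff\otimes_\C B_{\bff'}$, and the $V$-filtration is the tensor product of the two $V$-filtrations (compare \cite[Theorem 5]{BMS06}). This follows from uniqueness: the tensor product filtration is good, and $s+\gamma$ is nilpotent on its graded piece of degree $\gamma$. Consequently,
\begin{equation}\label{eq:TS}
\ord(u\otimes u')=\ord(u)+\ord(u').
\end{equation}

\begin{lemma}\label{lem:effective}
Let $u\in B_\bff$ be nonzero, and let $\rho$, $q$, $m$ be as in the Introduction.
\begin{enumerate}
\item[i)] We have $u\in V^{-q}\cR\cdot\delta$ and $\delta\in V^{-m}\cR\cdot u$.
\item[ii)] If $c\in\C[s]$ and $\ord(c(s)u)>\rho+m$, then $b_u(s)$ divides $c(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in i) is clear. For $|\beta|=q$, formula \eqref{eq:action} gives
$$
\prod_j(t_j-f_j)^{\beta_j}\cdot u=(-1)^q\beta!\,u_\beta\delta.
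$$
The operator $\partial_{x_k}+\sum_j\partial_{x_k}(f_j)\partial_{t_j}$ lies in $V^{-1}\cR$ and sends $h\delta$ to $\partial_{x_k}(h)\delta$. The derivatives of order at most $m$ of the $u_\beta$ with $|\beta|=q$ generate the unit ideal. This proves i).

For ii), put $v=c(s)u$ and $G^k=V^k\cR\cdot\delta$. Suppose that $v\in G^k$ for some $k\leq m$. Both $b_\delta(s+k)v$ and $b_v(s)v$ lie in $G^{k+1}$, the former by \eqref{eq:shift}. The roots of $b_\delta(s+k)$ are $\geq-\rho-m$, while those of $b_v(s)$ are $<-\rho-m$. The two polynomials are therefore coprime, and $v\in G^{k+1}$. Starting from $k=-q$, we obtain $v\in G^{m+1}$. By i), $G^{m+1}\subset V^1\cR\cdot u$.
\end{proof}

\subsection{Minimal extensions}\label{sec:L}

Put $f=f_1\cdots f_r$, and consider the $D[\bfs]$-modules
$$
L=\cO(X)[1/f,\bfs]\,\bff^\bfs\qquad\text{and}\qquad L_k=D[\bfs]\cdot f^k\bff^\bfs\quad(k\in\Z).
$$
The $L_k$ decrease with $k$, and their union is $L$. For $a\in\C^r$, we write $\fm_a\subset\C[\bfs]$ for its maximal ideal. A subscript $a$ on a module denotes localization at $\fm_a$.

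By \cite{Sab87} and \cite{Gyo93}, there is a polynomial $p$ with $pL_0\subset L_1$ that is a product of factors $l_0+\sum_jl_js_j$, where $l_1,\dots,l_r$ are nonnegative and not all zero. Then $p(\bfs+k\one)L_k\subset L_{k+1}$ for all $k$. If $\Omega\subset\C^r$ is bounded, then $p(\bfs+k\one)$ has no zero in $\Omega$ for $|k|\gg0$. Hence there is $k_0\geq 0$ such that
\begin{equation}\label{eq:k0}
(L_{-k_0})_a=L_a\quad\text{and}\quad(L_{k_0})_a=L_a^!:=\bigcap_k(L_k)_a\qquad\text{for all }a\in\Omega.
\end{equation}
The module $L^!_a$ is the minimal extension considered in \cite[Section 2.4]{GX26}.

When $r=1$, we regard $B_f$ as a submodule of $L$ through
$$
\partial_t^k\delta=(-1)^ks(s-1)\cdots(s-k+1)f^{s-k}.
$$
Then $V^k\cR\cdot\delta=L_k$ for $k\geq0$. The next lemma is close to \cite[Theorem 1.1]{LY26}.

\begin{lemma}\label{lem:VL}
Let $r=1$. An element $u\in B_f$ lies in $V^\gamma B_f$ if and only if $u\in L^!_a$ whenever $\operatorname{Re}a>-\gamma$.
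\end{lemma}

\begin{proof}
We may assume $u\neq0$. By \eqref{eq:shift} and Lemma \ref{lem:effective}i), for $k\geq q$ we have
$$
b_u(s)\cdots b_u(s+k-1)\,u\in L_{k-q}.
$$
If $u\in V^\gamma B_f$, this product has no zero with real part $>-\gamma$. This proves one implication. Conversely, if $u\in L^!_a$, there is $c$ with $c(a)\neq0$ and $c(s)u\in L_{m+1}\subset V^1\cR\cdot u$. Hence $b_u(a)\neq0$.
\end{proof}

\subsection{Distribution solutions}\label{sec:kashiwara}

On the complex manifold underlying $X$, let $\cD$ and $\overline\cD$ be the sheaves of holomorphic and antiholomorphic differential operators, and let $\Db$ be the sheaf of distributions. Kashiwara \cite{Kas87} proved that
$$
C(\cM)=\mathcal{H}om_\cD(\cM,\Db)
$$
is an exact anti-equivalence from regular holonomic $\cD$-modules to regular holonomic $\overline\cD$-modules.

We use two consequences. First, $C(\cM)$ is coherent over $\overline\cD$. Second, a section $v$ of $\cM$ that is killed by all local sections of $C(\cM)$ is zero. Indeed, the map $C(\cM)\to C(\cD v)$ is then both zero and surjective.

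\section{Poles of distributions}\label{sec:poles}

We keep the notation of Section \ref{sec:L}. Given $w=h(x,\bfs)\bff^\bfs\in L$, an integer $j\geq0$ and $\varphi\in C_c^\infty(X)$, put
$$
Z_j(w,\varphi)=\int_Xh(x,\bfs)\,\bar f^{-j}\,|f_1|^{2s_1}\cdots|f_r|^{2s_r}\,\varphi\ |dx_1\wedge\cdots\wedge dx_n|^2.
$$
This converges when all $\operatorname{Re}s_i$ are large. In that range, the distribution $Z_j(w)=Z_j(w,-)$ satisfies $Z_j(Pw)=PZ_j(w)$ for $P\in D[\bfs]$.

The distribution $Z_j(f^k\bff^\bfs)$ is holomorphic in $\bfs$ where $2\operatorname{Re}s_i>j-k$ for all $i$. For every $k$, a nonzero polynomial multiplies $w$ into $L_k$. Hence $Z_j(w,\varphi)$ extends meromorphically to $\C^r$, and $Z_j$ remains $D[\bfs]$-linear. The same argument shows that
\begin{equation}\label{eq:easy}
w\in L_a^!\quad\Longrightarrow\quad\text{all }Z_j(w,\varphi)\text{ are holomorphic at }a.
\end{equation}
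The purpose of this section is to prove the converse.

\begin{theorem}\label{thm:poles}
Let $w\in L$ and let $\Omega\subset\C^r$ be open in the Euclidean topology. Then $w\in L^!_a$ for all $a\in\Omega$ if and only if $Z_j(w,\varphi)$ is holomorphic on $\Omega$ for all $j$ and $\varphi$.
\end{theorem}

Both conditions are local on $\Omega$, so we assume that $\Omega$ is bounded. Choose $k_0$ as in \eqref{eq:k0} and put $M=L_{k_0}$. By \eqref{eq:easy}, the functions $Z_j(v,\varphi)$ are holomorphic on $\Omega$ for all $v\in M$. We begin with two lemmas.

\begin{lemma}\label{lem:fiber}
Let $a\in\Omega$ and $v\in M$. If all $Z_j(v,\varphi)$ vanish at $a$, then $v\in\fm_aM$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tech}i), we have $M\cap\fm_a^lL_{-k_0}\subset\fm_aM$ for some $l$. Thus $M/\fm_aM$ is a subquotient of $L_{-k_0}/\fm_a^lL_{-k_0}=L/\fm_a^lL$. The latter is an iterated extension of copies of $\cO(X)[1/f]\bff^a$. Hence the analytification $\cM$ of $M/\fm_aM$ is regular holonomic. Let $e\in\cM$ be the class of $f^{k_0}\bff^\bfs$. By \eqref{eq:k0}, the section $f^ke$ generates $\cM$ for every $k\geq0$.

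Evaluating $Z_j$ at $a$ gives a global section $\Phi_j$ of $C(\cM)$. By Section \ref{sec:kashiwara} and faithful flatness of analytification, it suffices to show that every germ $\Phi$ of $C(\cM)$ has the form $\bar h\Phi_j$, with $h$ holomorphic.

We have $\Phi_j=\bar f\Phi_{j+1}$. Differentiating the integrand shows that $\bar\partial_{x_k}\Phi_j$ is an antiholomorphic function times $\Phi_{j+1}$. So every germ of $\overline\cD\Phi_0$ has the required form.

Where $f\neq0$, the module $\cM$ is a connection of rank one. A distribution killed by all $\partial_{x_k}$ is an antiholomorphic function, so $\Phi_0$ generates $C(\cM)$ on this open set. Therefore $C(\cM)/\overline\cD\Phi_0$ is a coherent $\overline\cD$-module supported on $\{f=0\}$. It follows that $\bar f^l\Phi=\bar h\Phi_j$ for some $l$, $j$ and $h$.

The germ $\Psi=\Phi-\bar h\Phi_{j+l}$ is killed by $\bar f^l$, so the distribution $\Psi(e)$ is supported on $\{f=0\}$. It locally has finite order, so it is killed by some power $f^k$ \cite[Theorem 2.3.3]{Hor83}. Thus $\Psi(f^ke)=0$. As $f^ke$ generates $\cM$, we get $\Psi=0$.
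\end{proof}

\begin{lemma}\label{lem:artin}
Let $a\in\Omega$, let $\cO_a$ be the ring of holomorphic germs at $a$, and let $I\subset\C[\bfs]$ be an ideal containing a power of $\fm_a$. If $v\in M$ and all $Z_j(v,\varphi)$ lie in $I\cO_a$, then $v\in IM$.
\end{lemma}

\begin{proof}
We use induction on the colength of $I$, the case $I=(1)$ being trivial. Choose $h\notin I$ with $\fm_ah\subset I$. By induction, $v=v_0+hv_1$ with $v_0\in IM$ and $v_1\in M$. Then $hZ_j(v_1,\varphi)\in I\cO_a$. Since $h\notin I\cO_a$, every $Z_j(v_1,\varphi)$ vanishes at $a$. Lemma \ref{lem:fiber} gives $v_1\in\fm_aM$, so $v\in IM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
One direction is \eqref{eq:easy}. Suppose that all $Z_j(w,\varphi)$ are holomorphic on $\Omega$. Choose a nonzero $c\in\C[\bfs]$ with $cw\in M$, and let $T\subset M/cM$ be the submodule generated by the class of $cw$.

Fix $a\in\Omega$. Applying Lemma \ref{lem:artin} to $cw$ and $I=(c)+\fm_a^l$, we get $T\subset\fm_a^l(M/cM)$ for all $l$. Hence $T=\fm_aT$ by Lemma \ref{lem:tech}i). This holds for all $a\in\Omega$, so $T_a=0$ for all $a\in\Omega$ by Lemma \ref{lem:tech}ii). Thus $cw\in cM_a$. Since $L$ is torsion-free over $\C[\bfs]$, we conclude that $w\in M_a=L^!_a$.
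\end{proof}

\section{Partitions of unity}\label{sec:pu}

In this section, all varieties are generically finite over $X$, and all morphisms between them are morphisms over $X$.

\begin{definition}
A morphism $\psi\colon Y'\to Y$ \emph{has partitions of unity} if for every compact $K\subset Y$ there is $\chi\in C_c^\infty(Y')$ such that
$$
\sum_{y'\in\psi^{-1}(y)}\chi(y')=1
$$
for all $y\in K$ outside a nowhere dense Zariski closed subset of $Y$. We do not require $\chi\geq0$.
\end{definition}

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item[i)] A composition of morphisms with partitions of unity has partitions of unity.
\item[ii)] A surjective morphism $\psi\colon Y'\to Y$ of normal varieties that is proper or quasi-finite has partitions of unity.
\end{enumerate}
In particular, admissible morphisms have partitions of unity.
\end{lemma}

\begin{proof}
For i), consider $Y''\xrightarrow{\psi'}Y'\to Y$. Choose $\chi$ on $Y'$ for $K$, and then $\chi'$ on $Y''$ for $\supp\chi$. The function $\chi'\cdot(\chi\circ\psi')$ has the required property.

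For ii), every $y\in Y$ has a connected Euclidean neighborhood $W$ for which there is a nonempty open $W'\subset \psi^{-1}(W)$ with $W'\to W$ proper. If $\psi$ is proper, take $W'=\psi^{-1}(W)$. If $\psi$ is quasi-finite, use the fact that a holomorphic map is finite near an isolated point of a fiber.

Let $Y^\circ\subset Y$ be a dense Zariski open subset over which $\psi$ is \'etale. Its preimage is dense in $Y'$, and $W\cap Y^\circ$ is connected because $Y$ is normal. So over $W\cap Y^\circ$, the map $W'\to W$ is a covering of constant degree $e\geq1$.

Cover $K$ by finitely many such sets $W_l$, and choose $\phi_l\in C_c^\infty(W_l)$ with $\sum_l\phi_l=1$ on $K$. The function $e_l^{-1}\phi_l\circ\psi$ has compact support on $W_l'$. Extend it by zero, and take the sum over $l$.

For the last assertion, note that the intermediate varieties of an admissible morphism are generically finite over $X$, since the source surjects onto them.
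\end{proof}

\begin{remark}
The same proof works for normal separated algebraic spaces. Passing through the coarse space, we see that our results apply to an \'etale atlas of any smooth Deligne-Mumford stack that is proper and generically finite over $X$.
\end{remark}

We turn to h-covers. Let $\pi\colon U\to X$ be generically finite. By flattening \cite[I, Th\'eor\`eme 5.2.2]{RG71} and resolution of singularities, there is a blow-up $X'\to X$, with $X'$ smooth, such that the strict transform $U'\subset U\times_XX'$ is flat over $X'$. The morphism $U'\to U$ is proper and birational. We recall the following standard description.

\begin{lemma}\label{lem:h}
The following are equivalent.
\begin{enumerate}
\item[a)] The morphism $\pi$ is an h-cover.
\item[b)] The morphism $U'\to X'$ is surjective.
\item[c)] Every compact subset of $X$ is contained in the image of a compact subset of $U$.
\end{enumerate}
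\end{lemma}

\begin{proof}
Assume b). Then $U'\to X'\to X$ is a flat surjection followed by a proper surjection. Both are universally submersive. Both also have the property in c), the first because it is open. As the composition factors through $U$, we get a) and c).

Now suppose that a closed point $x'\in X'$ is not in the image of $U'$. Choose a smooth connected curve $C\to X'$ and a point $c\mapsto x'$ such that $C\setminus\{c\}$ maps to the locus where $X'\to X$ is an isomorphism. The preimage of $C\setminus\{c\}$ in $U\times_XC$ is $U'\times_{X'}C$, which is closed. So a) fails. Next, take a sequence in $C\setminus\{c\}$ converging to $c$. If c) held, its image in $X'$ would lift to a compact subset of $U'$, and a limit point of the lifts would map to $x'$. So c) fails too.
\end{proof}

\begin{lemma}\label{lem:power}
If $\pi\colon U\to X$ is an h-cover of degree $d$, then $U^{[d]}\to X$ has partitions of unity.
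\end{lemma}

\begin{proof}
Let $K\subset X$ be compact. By Lemma \ref{lem:h}, there is $\phi\in C_c^\infty(U)$ that takes the value $1$ at some point of every fiber over $K$.

Let $X^\circ\subset X$ be a dense Zariski open subset over which $\pi$ is finite and \'etale. Over $X^\circ$, the variety $U^{[d]}$ consists of all tuples $(z_1,\dots,z_d)$ of points in a common fiber, and each condition $z_i=z_j$ is open and closed. For $1\leq k\leq d$, let $C_k$ be the union of the connected components of $U^{[d]}$ on which, over $X^\circ$, the points $z_1,\dots,z_k$ are distinct and $z_k=z_{k+1}=\dots=z_d$. Define
$$
\chi=\frac{(-1)^{k-1}}{k!}\,\phi(z_1)\cdots\phi(z_k)\quad\text{on }C_k,
$$
and $\chi=0$ on the remaining components. The equalities $z_k=\dots=z_d$ hold on all of $C_k$. Hence $\supp\chi$ lies in the preimage of $(\supp\phi)^d$ under the finite morphism $U^{[d]}\to U^d$, and $\chi\in C_c^\infty(U^{[d]})$.

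For $x\in K\cap X^\circ$, the sum of $\chi$ over the fiber above $x$ is
$$
\sum_{\emptyset\neq E\subset\pi^{-1}(x)}(-1)^{|E|-1}\prod_{z\in E}\phi(z)=1-\prod_{z\in\pi^{-1}(x)}\big(1-\phi(z)\big).
$$
This equals $1$ by the choice of $\phi$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

All our estimates come from the following descent statement.

\begin{theorem}\label{thm:descent}
Suppose that $U$ is smooth and that $\pi\colon U\to X$ has partitions of unity.
\begin{enumerate}
\item[i)] Let $w=h\bff^\bfs\in L$, put $\pi_i^*w=J_i\,\pi_i^*(h)\,(\pi_i^*\bff)^\bfs$, and let $\Omega\subset\C^r$ be open. If $\pi_i^*w$ lies in the module $L^!_a$ of $\pi_i^*\bff$ for all $i$ and all $a\in\Omega$, then $w\in L_a^!$ for all $a\in\Omega$.
\item[ii)] For every $u\in B_\bff$ we have $\ord(u)\geq\min_i\ord(\pi_i^*u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\varphi\in C_c^\infty(X)$, choose $\chi$ for $K=\supp\varphi$, and write $\chi=\sum_i\chi_i$ with $\chi_i\in C_c^\infty(U_i)$. The change of variables formula gives
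$$
Z_j(w,\varphi)=\sum_iZ_j\big(\pi_i^*w,\ \overline{J_i}\,\chi_i\cdot(\varphi\circ\pi_i)\big)
$$
in the region of convergence, hence everywhere. Now i) follows from Theorem \ref{thm:poles}, applied on each $U_i$ and on $X$.

For $r=1$, assertion ii) follows from i) and Lemma \ref{lem:VL}. For general $r$, the morphism $U\times\A^r\to X\times\A^r$ has partitions of unity, as one sees by multiplying $\chi$ by a cutoff function on $\A^r$. Its Jacobians are the $J_i$, and pullback commutes with the maps $\Theta_l$. Thus \eqref{eq:cdmo} reduces ii) to the case $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:tower}, $\pi$ has partitions of unity, and this is the only property that we use. Put $c(s)=b(s)\cdots b(s+N)$. By \eqref{eq:shift},
$$
\pi_i^*(c(s)u)=c(s)\pi_i^*u\in V^{N+1}\cR\cdot\pi_i^*u\subset V^{N+1-q}\cR\cdot\delta_{\pi_i^*\bff}.
$$
So this element has order $>N+1-q=\lceil\rho\rceil+m$. Theorem \ref{thm:descent} gives $\ord(c(s)u)>\rho+m$, and Lemma \ref{lem:effective}ii) shows that $b_u(s)$ divides $c(s)$.
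\end{proof}

For the converse statements, note that \eqref{eq:est}, for any value of $N$, implies
\begin{equation}\label{eq:nec}
\ord(u)\geq\min_i\ord(\pi_i^*u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:h}]
If i) holds, then $\widetilde U\to U^{[d]}\to X$ has partitions of unity by Lemmas \ref{lem:tower} and \ref{lem:power}. The proof of Theorem \ref{thm:main} then gives ii). Clearly ii) implies iii).

Suppose that $\pi$ is not an h-cover. By Lemma \ref{lem:h}, some closed point $x'\in X'$ is not in the image of $U'$. Write $X'$ as the blow-up of an ideal $\mathfrak b$, so that $\mathfrak b\cO_{X'}$ is an ample invertible sheaf. For $l\gg0$ the sheaf $\fm_{x'}\mathfrak b^l\cO_{X'}$ is globally generated. Its global sections therefore form an ideal $\fa\subset\cO(X')=\cO(X)$ with
$$
\fa\cO_{X'}=\fm_{x'}\mathfrak b^l\cO_{X'}.
$$
Let $\bff$ be a tuple of nonzero generators of $\fa$, and let $h\in\mathfrak b^l$ generate $\mathfrak b^l\cO_{X'}$ at $x'$. Let $\nu_0$ be the order of vanishing at $x'$, and let $\kappa=A(\nu_0)$ be its log discrepancy over $X$, a positive integer. Put $u=h^\kappa\delta_\bff$. Since $\nu_0(\fa)=1+\nu_0(h)$, formula \eqref{eq:val} gives $\ord(u)\leq\kappa$.

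Let $\widetilde U$ be a resolution of some $U^{[k]}$, and let $\nu$ be a divisorial valuation with a center on a component of $\widetilde U$. Through the first projection, $\nu$ induces a valuation with a center on $U$. This also has a center on $U'$, since $U'\to U$ is proper and birational. Therefore the center of $\nu$ on $X'$ is not $x'$, and
$$
\nu(\fa)=\nu(\mathfrak b^l)\leq\nu(h).
$$
By \eqref{eq:val}, the pullback of $u$ to every chart of $\widetilde U$ has order $>\kappa$. Thus \eqref{eq:nec} fails for $\widetilde U\to X$, and so does iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Write $F_i=\pi_i^*f=\epsilon\prod_jy_j^{a_{ij}}$, with $\epsilon$ a unit. For $K\geq0$, put
$$
c_{i,K}(s)=\prod_{j=1}^n\prod_{\ell=1}^{Ka_{ij}}(a_{ij}s+k_{ij}+\ell).
$$
Apply the operator $\epsilon^s\big(\prod_j\partial_{y_j}^{Ka_{ij}}\big)\epsilon^{-s-K}\in\cD_{U_i}[s]$ to $\big(\prod_jy_j^{k_{ij}}\big)F_i^{s+K}$, and multiply the result by $J_i/\prod_jy_j^{k_{ij}}$. We obtain
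\begin{equation}\label{eq:mono}
c_{i,K}(s)\,J_iF_i^s\in L_K.
\end{equation}
For $c=\lcm_ic_{i,n}$, it follows that every $c(s)\pi_i^*\delta_f$ has order $>n\geq\rho$. Theorem \ref{thm:descent} and Lemma \ref{lem:effective}ii) show that $b_f$ divides $c$.

For the second assertion we may replace $k_{i1}$ by $0$. Take $p\in\Z_{\geq0}$ and $\gamma\in(0,1]\cap\Q$ with $p+\gamma\leq(k_{ij}+1)/a_{ij}$ whenever $j\geq2$ and $a_{ij}\neq0$. By a result of Saito (see \cite[Section 2]{CDMO24}), $\widetilde\alpha(f)\geq p+\gamma$ if and only if $\partial_t^p\delta_f\in V^\gamma B_f$.

Replacing $s$ by $s-p$ in \eqref{eq:mono} gives $c_{i,K}(s-p)J_iF_i^{s-p}\in L_{K-p}$. The linear factors of $c_{i,K}(s-p)$ with a zero in $\operatorname{Re}s>-\gamma$ all come from $j=1$, and their product divides $s(s-1)\cdots(s-p+1)$. As $K$ is arbitrary, the element
$$
\pi_i^*(\partial_t^p\delta_f)=(-1)^ps(s-1)\cdots(s-p+1)J_iF_i^{s-p}
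$$
lies in $L^!_a$ for $\operatorname{Re}a>-\gamma$. We conclude by Lemma \ref{lem:VL} and Theorem \ref{thm:descent}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The number of factors in the fiber power}

We first show that Theorems \ref{thm:hyp} and \ref{thm:main} fail for h-covers, even when the charts are birational and monomial.

\begin{example}\label{ex:quadric}
Let $f=zw-x^2$ on $\A^3$, so that $b_f(s)=(s+1)(s+\frac32)$. For $c\in\{0,1,-1\}$, put $x_c=x+cw$ and $z_c=z+2cx+c^2w$. Then $f=z_cw-x_c^2$. Let $U_c\simeq\A^3$ have coordinates
$$
x'=x_c/z_c,\qquad z_c,\qquad w'=w-z_cx'^2.
$$
The three linear forms $z_c$ are independent. So there is a constant $C$ such that $|x_c|\leq C|z_c|$ wherever $|z_c|$ is the largest of the three. By Lemma \ref{lem:h}, $\coprod_cU_c\to\A^3$ is an h-cover. On $U_c$ we have $f=z_cw'$, and the Jacobian is $z_c$. Thus $b(s)=(s+1)(s+2)$, and no integer shift of $b(s)$ vanishes at $-\frac32$.
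\end{example}

The proof of Theorem \ref{thm:sharp} starts from an example with only two charts. Let $X_0=\A^4$ have coordinates $x,y,z,w$, and put
$$
\bff_0=(xy,z^2,w^3),\qquad u_0=(s_1-3s_3)\delta_{\bff_0},\qquad\alpha=1+\tfrac12+\tfrac13.
$$
Write $\zeta=z/w$. Consider the five affine spaces with the following coordinates, each mapping birationally to $X_0$:
\begin{gather*}
P:\ (x,y,z/x,w),\qquad Q':\ (x,y,z,1/\zeta),\qquad Q'':\ (x/\zeta,y,\zeta,w),\\
S':\ (x,y,z/x,1/\zeta),\qquad S'':\ (x/\zeta,y,z/x,\zeta).
\end{gather*}
Gluing $Q'$ and $Q''$ along the open sets where $\zeta$ is invertible gives a smooth separated variety $Q$. The ring $\cO(S')$ is generated by $\cO(P)$ and $\cO(Q')$, and $\cO(S'')$ is generated by $\cO(P)$ and $\cO(Q'')$. So the dominant component $S$ of $P\times_{X_0}Q$ is smooth and is covered by $S'$ and $S''$.

The morphism $P\amalg Q\to X_0$ is an h-cover. Indeed, take a point with nonzero coordinates in a fixed polydisc. It lifts to a fixed bounded subset of $P$ if $|z|\leq|x|$, and of $Q'$ if $|w|\leq|z|$. Otherwise $|\zeta|<1$ and $|x/\zeta|<|w|$, so it lifts to a fixed bounded subset of $Q''$. Taking closures gives condition c) of Lemma \ref{lem:h}.

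\begin{lemma}\label{lem:two}
We have $\ord(u_0)=\alpha$. The pullback of $u_0$ has order $\geq\alpha$ on $S'$ and $S''$, and order $>\alpha$ on $P$, $Q'$ and $Q''$.
\end{lemma}

\begin{proof}
Since $b_{xy}(s)=(s+1)^2$, Lemma \ref{lem:effective}ii) shows that $(s_1+1)\delta_{xy}$ has order exactly $1$. The elements $\delta_{z^2}$ and $\delta_{w^3}$ have orders $\frac12$ and $\frac13$, while $(3s_3+1)\delta_{w^3}=\partial_w(w\delta_{w^3})$ has order $\geq\frac23$. By \eqref{eq:TS}, the first term of
$$
u_0=(s_1+1)\delta_{\bff_0}-(3s_3+1)\delta_{\bff_0}
$$
has order $\alpha$, and the second has order $>\alpha$. Hence $\ord(u_0)=\alpha$.

Now work on one of the five charts, with coordinates $y_1,\dots,y_4$. Up to sign, the Jacobian is $J=xyzw/(y_1y_2y_3y_4)$, and the pullback of $u_0$ is $(s_1-3s_3)J\delta$. Let $\nu$ be a divisorial valuation centered on the chart, scaled so that $\min\{\nu(xy),\nu(z^2),\nu(w^3)\}=1$. The coordinate divisor is log canonical, so $A(\nu)\geq\nu(y_1y_2y_3y_4)$. Therefore
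$$
A(\nu)+\nu(J)\geq\nu(xy)+\nu(z)+\nu(w)\geq\alpha.
$$
By \eqref{eq:val}, $\ord(J\delta)\geq\alpha$. This settles $S'$ and $S''$.

If $A(\nu)+\nu(J)=\alpha$, then
\begin{equation}\label{eq:equality}
\nu(xy)=1,\qquad\nu(z)=\tfrac12,\qquad\nu(w)=\tfrac13.
\end{equation}
This is impossible on $Q'$, where $\nu(w)\geq\nu(z)$. So $\ord(J\delta)>\alpha$ there, which settles $Q'$.

For the other two charts, \eqref{eq:action} gives
$$
\partial_{y_k}(y_kJ\delta)=(e+a_1s_1+a_2s_2+a_3s_3)J\delta,
$$
where $e,a_1,a_2,a_3$ are the exponents of $y_k$ in $y_kJ$, $xy$, $z^2$, $w^3$.

On $P$ we have $J=x$, and
$$
(s_1-3s_3)J\delta=\partial_y(yJ\delta)-\partial_w(wJ\delta).
$$
Here $\nu(x)\leq\nu(z)$, so \eqref{eq:equality} forces $\nu(y)>0$ and $\nu(w)>0$. By \eqref{eq:val}, both $yJ\delta$ and $wJ\delta$ have order $>\alpha$.

On $Q''$ we have $J=\zeta w$, and
$$
\partial_\zeta(\zeta J\delta)=(2+s_1+2s_2)J\delta,\qquad\partial_w(wJ\delta)=(2+2s_2+3s_3)J\delta.
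$$
The difference of these is $(s_1-3s_3)J\delta$. Now \eqref{eq:equality} forces $\nu(\zeta)>0$ and $\nu(w)>0$, so both $\zeta J\delta$ and $wJ\delta$ have order $>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X=X_0^{d-1}$. For $1\leq i\leq d$, let $W_i$ be obtained from this product by replacing the factor $i-1$ with $Q$ (if $i>1$) and the factor $i$ with $P$ (if $i<d$). Put $U=\coprod_iW_i$, which has degree $d$ over $X$.

We check that $U\to X$ is an h-cover. A compact set $K\subset X_0$ is covered by the images of compact sets $K_P\subset P$ and $K_Q\subset Q$. Given $(p_1,\dots,p_{d-1})\in K^{d-1}$, let $i$ be the first index for which $p_i$ lifts to $K_P$, and put $i=d$ if there is none. If $i>1$, then $p_{i-1}$ lifts to $K_Q$. So the point lifts to a fixed compact subset of $W_i$, and Lemma \ref{lem:h} applies.

The components of $U^{[k]}$ correspond to the sequences $(i_1,\dots,i_k)$ in $\{1,\dots,d\}$. Put $E=\{i_1,\dots,i_k\}$. The corresponding component is a product, whose $j$-th factor is $X_0$, $P$, $Q$ or $S$, according as $E\cap\{j,j+1\}$ is $\emptyset$, $\{j\}$, $\{j+1\}$ or $\{j,j+1\}$. In particular, $U^{[k]}$ is smooth. If $k<d$, then $E$ is a nonempty proper subset of $\{1,\dots,d\}$, so at least one factor is $P$ or $Q$.

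Let $\bff$ consist of the copies of $\bff_0$ on the factors of $X$, and let $u=u_0^{\otimes(d-1)}$. By \eqref{eq:TS} and Lemma \ref{lem:two}, we have $\ord(u)=(d-1)\alpha$. For $k<d$, the same results show that the pullback of $u$ has order $>(d-1)\alpha$ on every product chart of $U^{[k]}$. So \eqref{eq:nec} fails.
\end{proof}

\subsection{The number of shifts}

In both examples below, $n\geq2$ and $\pi$ is the blow-up of the origin in $\A^n$, so the hypotheses of \cite{Lee26} hold for its standard charts. By symmetry it is enough to consider the chart $x_1=y_1$, $x_j=y_1y_j$ for $j\geq2$. Its Jacobian is $y_1^{n-1}$.

\begin{example}\label{ex:fermat}
Let $f=x_1^e+\dots+x_n^e$ with $e\geq2n$, and let $u=\delta_f$. It is well known that $\rho=n-n/e$, so Theorem \ref{thm:main} gives $N=n-1$. On the chart, $f=y_1^e(1+y_2^e+\dots+y_n^e)$. Hence $b(s)$ divides
$$
(s+1)\prod_{j=0}^{e-1}\Big(s+\frac{n+j}{e}\Big).
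$$
The only root of this polynomial that is congruent to $-\rho$ modulo $\Z$ is $-1+n/e$. So \eqref{eq:est} fails for $N<n-1$.
\end{example}

\begin{example}\label{ex:m}
Let $f=x_1\cdots x_n$, let $g=x_1^m+\dots+x_n^m$ with $m\geq1$, and let $u=g\delta_f$. Here $\rho=1$, so Theorem \ref{thm:main} gives $N=m$.

The Laurent monomials with at least one nonnegative exponent span a $D$-module that contains $gf^{-m}$ but not $gf^{-m-1}$. Setting $s=-m-1$ in the functional equation of $u$, we get $b_u(-m-1)=0$.

On the chart, put $F=y_1^ny_2\cdots y_n$. The pullback of $u$ is $y_1^{m+n-1}(1+y_2^m+\dots+y_n^m)F^s$. Applying the operators $y_j\partial_{y_j}-s-m$ for $j\geq2$, we see that it generates the same $\cD[s]$-module as $y_1^{m+n-1}F^s$. Hence $b(s)$ divides
$$
(s+1)^{n-1}\prod_{j=0}^{n-1}\Big(s+\frac{m+n+j}{n}\Big),
$$
whose smallest integer root is $-1-\lceil m/n\rceil$. So \eqref{eq:est} requires $N\geq m-\lceil m/n\rceil$. For fixed $\pi$ and $f$ this is unbounded in $m$, and for $n\geq m$ it equals $m-1$.
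\end{example}

\section{Estimates for Bernstein-Sato ideals}\label{sec:BS}

We return to the notation of Section \ref{sec:L}, so that $f=f_1\cdots f_r$.

\begin{proof}[Proof of Theorem \ref{thm:BS}]
By Lemmas \ref{lem:tower} and \ref{lem:power}, $\pi$ has partitions of unity. Put $B=\BS_{\bff,g}$. Choose a bounded open set $\Omega\subset\C^r$ that meets the zero locus of every associated prime of $\C[\bfs]/B$. Choose $N$ such that $N+1\geq k_0$ on every chart $U_i$, where $k_0$ is as in \eqref{eq:k0}.

Let $c=c_0(\bfs)c_1(\bfs+\one)\cdots c_N(\bfs+N\one)$ with all $c_l\in I$. Iterating the functional equations on $U_i$ gives $\pi_i^*(cg\bff^\bfs)\in L_{N+1}$. This element therefore lies in $L^!_a$ for all $a\in\Omega$. By Theorem \ref{thm:descent}i), we have $cg\bff^\bfs\in L^!_a$ for all $a\in\Omega$.

The operator $\partial_{x_k}-\sum_js_j\partial_{x_k}(f_j)/f_j$ sends $h\bff^\bfs$ to $\partial_{x_k}(h)\bff^\bfs$, and the derivatives of $gf$ generate the unit ideal. Hence $\bff^\bfs\in D[\bfs][1/f]\cdot gf\bff^\bfs$. Clearing denominators, we get $L_k\subset D[\bfs]\cdot g\bff^{\bfs+\one}$ for $k\gg0$. It follows that $c\in B_a$ for all $a\in\Omega$.

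If $c\notin B$, then the ideal $(B:c)$ is contained in an associated prime of $\C[\bfs]/B$, hence in $\fm_a$ for some $a\in\Omega$. This contradicts $c\in B_a$. Therefore $c\in B$.
\end{proof}

\appendix

\section{A technical lemma}

\begin{lemma}\label{lem:tech}
Let $T\subset T'$ be finitely generated $D[\bfs]$-modules.
\begin{enumerate}
\item[i)] For every $a\in\C^r$ there is $l$ such that $T\cap\fm_a^lT'\subset\fm_aT$.
\item[ii)] If $\Omega\subset\C^r$ is open in the Euclidean topology and $T=\fm_aT$ for all $a\in\Omega$, then $T_a=0$ for all $a\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Rees ring $\bigoplus_l\fm_a^lD[\bfs]$ is generated over the noetherian ring $D$ by finitely many central elements. It is therefore noetherian, and the usual proof of the Artin-Rees lemma gives i).

For ii), suppose that $T_a\neq0$ for some $a\in\Omega$. Let $\fp\subset\fm_a$ be a minimal prime over $\Ann_{\C[\bfs]}T$. Since $T$ is finitely generated and $\C[\bfs]$ is central, $T_\fp\neq0$. As a power of $\fp$ kills $T_\fp$, we also have $(T/\fp T)_\fp\neq0$.

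Give $T/\fp T$ a good filtration, with $\bfs$ in degree $0$. The associated graded module is finitely generated over a commutative $\C[\bfs]/\fp$-algebra of finite type. By generic freeness, it becomes free over $(\C[\bfs]/\fp)[1/h]$ for some $h\notin\fp$. The filtration then splits, so $(T/\fp T)[1/h]$ is free and nonzero. Hence $T\neq\fm_{a'}T$ for all $a'\in V(\fp)$ with $h(a')\neq0$. These points are dense in $V(\fp)$ in the Euclidean topology, so some of them lie in $\Omega$. This is a contradiction.
\end{proof}

\end{document}
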